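\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[The Relative Haagerup Property and Amenable Inclusions]
{The Relative Haagerup Property and Amenable Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B\subseteq N\subseteq M$ be $\sigma$-finite von Neumann algebras, where $B$ is finite and with expectation in $M$. Suppose that $N\subseteq M$ is amenable and that $N$ has Haagerup's approximation property relative to $B$. We prove that $M$ has Haagerup's approximation property relative to $B$ if and only if $B$ is quasi-regular in $M$. For $B=\mathbb C$ this is the theorem of Bannon and Fang, as extended by Okayasu, Ozawa and Tomatsu. We also prove that, for an arbitrary subalgebra $B$ with expectation, the relative property is independent of the expectation and can be witnessed by unital maps preserving it. This was previously known for finite $B$.
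\end{abstract}

\maketitle

\section{Introduction}

Haagerup showed in \cite{H1} that on a free group the constant function $1$ is a pointwise limit of positive definite functions vanishing at infinity. Groups with this property form a large class, and a group belongs to it as soon as one of its co-F\o lner subgroups does \cite{CCJJV}. By a theorem of Choda \cite{Ch}, the property can be read off from the group von Neumann algebra: the identity map is a limit of completely positive maps that are compact on $L^2$. This is \emph{Haagerup's approximation property}.

Bannon and Fang \cite{BF} answered two questions of Popa about this property for finite von Neumann algebras. They showed that the approximating maps need not be assumed subtracial. Their main theorem states that the property passes from $N$ to $M$ whenever $N\subseteq M$ is an amenable inclusion. The property was later defined for all von Neumann algebras \cite{CS,OT}, and Okayasu, Ozawa and Tomatsu \cite[Theorem 9]{OOT} extended the main theorem of \cite{BF} to that setting and to left amenable correspondences. For ${\rm II}_1$ factors it also follows from \cite{AD1} and the identification of Haagerup's property with the compact approximation property in \cite{DKP}.

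These permanence results concern the absolute property. Rigidity theory often needs the property \emph{relative to a subalgebra} $B$, introduced by Boca \cite{Bo} and Popa \cite{P2}, in which the maps are $B$-bimodular and compact over $B$. Here the direct analogue of the Bannon--Fang theorem is false. Caspers, Klisse, Skalski, Vos and Wasilewski exhibit amenable inclusions without the relative property, and they point out that the description by correspondences used in \cite{BF,OOT} has no naive relative version \cite[Theorem 6.4 and Remark 6.5]{CKSVW}. One obstruction goes back to Popa \cite{P2}: the relative property forces $B$ to be quasi-regular.

In this paper we prove that, for finite $B$, there is no other obstruction. \emph{If $B\subseteq N\subseteq M$, the inclusion $N\subseteq M$ is amenable, and $N$ has Haagerup's approximation property relative to $B$, then $M$ has it relative to $B$ exactly when $B$ is quasi-regular in $M$} (Theorem \ref{main}). The algebras $N$ and $M$ may be of any type, and no expectation onto $N$ is needed. There is also a version for correspondences (Theorem \ref{corr}). Taking $B=\mathbb C$ gives back the permanence theorems above for $\sigma$-finite algebras. The case $N=B$ is already of interest. It shows, for example, that the hyperfinite ${\rm II}_1$ factor has the property relative to each of its quasi-regular subalgebras.

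The difficulty is that amenability provides almost central vectors, whereas bimodular maps require vectors that commute exactly with $B$. We show that averaging over the unitary group of a quasi-regular subalgebra preserves $M$-central states (Theorem \ref{average}). The model for this is the theory of commensurated subgroups, where one averages over a compact open subgroup of the Schlichting completion \cite{Tz,AD2}. In our setting no such group is available, and we use finite index bimodules instead.

We also strengthen the other theorem of \cite{BF}. It is proved in \cite[Theorem A]{CKSVW}, by means of crossed products, that for \emph{finite} $B$ the relative property is independent of the expectation and that the maps can be made unital and state preserving. Theorem \ref{normal} gives these conclusions for \emph{every} $B$, by a direct argument. In Theorems \ref{main} and \ref{corr} we do need $B$ to be finite, and we leave open whether that hypothesis can be dropped. The remaining sections are:
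\begin{equation*}
\begin{tabular}{l}
2. Preliminaries\\
3. Removal of the finiteness and invariance conditions\\
4. Central states and quasi-regular subalgebras\\
5. Relative amenability and the relative Haagerup property
\end{tabular}
\end{equation*}

\section{Preliminaries}

The algebras $A,B,M,N$ are always $\sigma$-finite, and inclusions are unital. An \emph{expectation} is a faithful normal conditional expectation. A conditional expectation that need not be normal is called a \emph{norm one projection}. We write $L^2(M)$ for the standard form, with $\xi x=Jx^*J\xi$. For a functional $\omega$ on $Q$ we put $\omega_n(Y)=\sum_j\omega(Y_{jj})$ on $M_n(Q)$. We call $\omega$ \emph{$B$-central} if $\omega(bT)=\omega(Tb)$ for all $b\in B$ and $T\in Q$. Our reference for modular theory is \cite{Ta}.

\subsection{Extension operators and relative compactness}
Let $E:M\to B$ be an expectation. Fix a faithful normal state $\varphi_0$ on $B$, and let $\varphi=\varphi_0\circ E$, with vector $\Omega\in L^2(M)_+$ and norm $\|x\|_\varphi=\|x\Omega\|$. If $B$ is finite we take $\varphi_0$ tracial, so that $b\Omega=\Omega b$ for $b\in B$.

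A map $\Phi:M\to M$ that is bounded for $\|\cdot\|_\varphi$ has an \emph{extension operator} $T_\Phi(x\Omega)=\Phi(x)\Omega$. Let $e_B=T_E$, let $\cF(E)$ be the linear span of $Me_BM$, and let $\cK(E)$ be its norm closure. Denote by $\cC(E)$ the convex cone of normal, completely positive, $B$-bimodular maps $\Phi$ such that $T_\Phi$ exists and lies in $\cK(E)$.

\begin{definition}[\cite{CKSVW}]\label{def}
$M$ has \emph{Haagerup's approximation property relative to} $(B,E)$ if there is a bounded net $(\Phi_i)$ in $\cC(E)$ such that $\varphi\circ\Phi_i\le\varphi$ and $\Phi_i(x)\to x$ strongly for all $x\in M$.
\end{definition}

This does not depend on $\varphi_0$ \cite[Section 3]{CKSVW}. When $\varphi=\tau$ is a trace, \cite{P2,BF} use in place of $\cK(E)$ the larger space $\cJ$, the norm closed ideal of $\langle M,e_B\rangle$ generated by the finite projections. Corollary \ref{tracial} shows that the resulting property is the same.

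\subsection{Discrete correspondences}\label{discrete}
Let $A$ and $B$ be finite. We call a $B$-$A$ correspondence $V$ \emph{finite} if it is finitely generated both as a left and as a right Hilbert module. We call it \emph{discrete} if its finite subcorrespondences span a dense subspace. Finite generation on either side passes to the closure of the image under a bounded bimodule map. Hence discreteness passes to subcorrespondences, and it clearly passes to direct sums.

If $V$ is finitely generated on the right, then $V\cong pL^2(A)^n$ for a projection $p\in M_n(A)$. The left action is given by a normal $*$-homomorphism $\theta:B\to M_n(A)$ with $\theta(1)=p$. The columns of $p$ give generators $\xi_1,\dots,\xi_n$ of the right module $V$, and the row $\xi=(\xi_1,\dots,\xi_n)$ satisfies
\begin{equation}\label{row}
b\xi=\xi\theta(b),\qquad b\in B.
\end{equation}
We say that $\theta$ is \emph{finite} if $pL^2(A)^n$ is a finite correspondence. Taking adjoints, this means that the space of rows $L^2(A)^{1\times n}p$ is finitely generated as a right $\theta(B)$-module. Direct sums and unitary conjugates of finite homomorphisms are finite. For any correspondence $V$, we denote by $V_\theta$ the space of rows over $V$ that satisfy \eqref{row}.

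A finite subalgebra $B\subseteq M$ with expectation is \emph{quasi-regular} if $L^2(M)$ is a discrete $B$-$B$ correspondence. For finite $M$ this is equivalent to the usual condition that the quasi-normalizer of $B$ generates $M$ \cite[Section 1.4]{P2}.

\subsection{Relative amenability}
For an $M$-$N$ correspondence $\cH$, let $\mathcal B(\cH_N)$ be the commutant of the right action. We call $\cH$ \emph{left amenable} if $M$ acts faithfully and there is a norm one projection from $\mathcal B(\cH_N)$ onto $M$. By Arveson's extension theorem, this follows from the weak containment $L^2(M)\prec\cH\otimes_N\overline{\cH}$ used in \cite{AD1,OOT}. An inclusion $N\subseteq M$ is \emph{amenable} (or co-amenable) if $L^2(M)$ is a left amenable $M$-$N$ correspondence; see \cite{P1,BMO}.

\subsection{Averaging}\label{KS}
We use the theorem of Kov\'acs and Sz\H ucs \cite{KS}. Let a group act on a von Neumann algebra $Q$, and suppose that the invariant normal states form a faithful family. Then there is an invariant normal conditional expectation $\cE$ onto the fixed point algebra, and $\cE(T)$ lies in the $\sigma$-weakly closed convex hull of the orbit of $T$. We also use the Powers--St\o rmer inequality $\|\omega^{1/2}-\rho^{1/2}\|^2\le\|\omega-\rho\|$ for $\omega,\rho\in Q_*^+$.

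\section{Removal of the Finiteness and Invariance Conditions}

In this section $B$ is not assumed to be finite.

\begin{theorem}\label{normal}
Let $E:M\to B$ be an expectation. Suppose that there is a net $(\Phi_i)$ in $\cC(E)$, not necessarily bounded, with $\|\Phi_i(x)-x\|_\varphi\to0$ for all $x\in M$. Then for every expectation $E':M\to B$ there is a net $(\Psi_j)$ in $\cC(E')$ such that
\[
\Psi_j(1)=1,\qquad E'\circ\Psi_j=E',\qquad \Psi_j(x)\to x\ \text{strongly for all }x\in M .
\]
In particular, Definition \ref{def} does not depend on $E$.
\end{theorem}

The outline of the proof, including Day's convexity trick and the final correction term, follows \cite[Theorem 3.2]{BF}. Lemma \ref{RN} is a standard device, used in a similar way in \cite{H3} and, for $B=\mathbb C$, in \cite{OT}. What makes the general case work is that all the corrections can be made inside the relative commutant.

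Put $C=B'\cap M$. It is invariant under $\sigma^\varphi$, so there is a $\varphi$-preserving expectation $P:M\to C$. Call $\omega\in M_*^+$ \emph{reduced} if $\omega\circ P=\omega$. For $w\in C$ write $w\cdot\omega=\omega(w^*\,\cdot\,w)$. This functional is reduced if $\omega$ is, and $c\cdot(w\cdot\omega)=(cw)\cdot\omega$.

\begin{lemma}\label{reduced}
If $F:M\to B$ is normal, positive and $B$-bimodular, then $\varphi_0\circ F$ is reduced.
\end{lemma}

\begin{proof}
Replacing $F$ by $E+F$, we may assume that $F=dE_1$, where $E_1$ is an expectation and $d\in Z(B)$ is positive and invertible. Let $\omega=\varphi_0\circ F$. Both $\sigma^\omega$ and $\sigma^\varphi$ restrict to $\sigma^{\varphi_0}$ on $B$, so $u_t=(D\omega:D\varphi)_t$ lies in $C$. By Connes's converse cocycle theorem, there is a weight $\omega_C$ on $C$ with $(D\omega_C:D\varphi|_C)_t=u_t$. Then $(D(\omega_C\circ P):D\varphi)_t=u_t$, and hence $\omega=\omega_C\circ P$.
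\end{proof}

\begin{lemma}\label{RN}
Let $\omega,\rho$ be reduced, with $\omega$ faithful. There is a contraction $w\in C$ such that $w\cdot(\omega+\rho)=\omega$ and $\|1-w\|_\omega^2\le\|\rho\|$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in L^2(C)_+$ represent the restrictions of $\omega+\rho$ and $\omega$. The map $\xi y\mapsto\eta y$, $y\in C$, is a contraction commuting with the right action, so it defines $w\in C$. Since $w\xi=\eta$, the required identity holds on $C$. It holds on $M$ because both sides are reduced. Finally, $\|(1-w)\eta\|=\|w(\xi-\eta)\|\le\|\rho\|^{1/2}$.
\end{proof}

Recall that contractions converging strongly to $1$ converge $*$-strongly.

\begin{lemma}\label{transfer}
Let $E_1,E_2$ be expectations onto $B$, let $\varphi_j=\varphi_0\circ E_j$, and let $\Phi\in\cC(E_2)$. Suppose that $v,w\in C$ satisfy $v\cdot\varphi_1\le\kappa\varphi_2$ and $w\cdot\varphi_2\le\kappa\varphi_1$ for some $\kappa>0$. Then there are projections $z\in Z(B)$, with $\varphi_0(1-z)$ arbitrarily small, such that the map $x\mapsto v^*\Phi(zw^*xwz)v$ belongs to $\cC(E_1)$.
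\end{lemma}

\begin{proof}
The map $x\mapsto zw^*xwz$ is bounded from $\|\cdot\|_{\varphi_1}$ to $\|\cdot\|_{\varphi_2}$, and $x\mapsto v^*xv$ is bounded from $\|\cdot\|_{\varphi_2}$ to $\|\cdot\|_{\varphi_1}$. If we replace $\Phi$ by $aE_2(c\,\cdot)$, with $a,c\in M$, the composite becomes
\[
x\mapsto v^*av\,G(czw^*x),\qquad\text{where } G(y)=zE_2(yw).
\]
So it is enough to choose $z$ such that $G$ is a limit of maps $E_1(c^*\,\cdot)$, $c\in C$, in the operator norm from $\|\cdot\|_{\varphi_1}$ to $\|\cdot\|_{\varphi_0}$.

Let $\Omega_1,\Omega_0$ be the vectors of $\varphi_1,\varphi_0$. The formula $X(y\Omega_1)=E_2(yw)\Omega_0$ defines a bounded operator $X:L^2(M)\to L^2(B)$. It intertwines the left actions of $B$. It also intertwines the right actions, since $\sigma^{\varphi_1}|_B=\sigma^{\varphi_0}$. By Lemma \ref{reduced}, $P$ preserves $\varphi_1$ and $\varphi_2$. Therefore
\[
\langle y\Omega_1,X^*\Omega_0\rangle=\varphi_2(yw)=\varphi_2(P(y)w)=\langle P(y)\Omega_1,X^*\Omega_0\rangle ,
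\]
and $X^*\Omega_0=\lim_k c_k\Omega_1$ for some $c_k\in C$.

Put $X_k(y\Omega_1)=E_1(c_k^*y)\Omega_0$. This is again a bimodule map, and $X_k^*\Omega_0=c_k\Omega_1$. Thus $d_k=(X-X_k)(X-X_k)^*$ lies in $Z(B)$ and $\varphi_0(d_k)\to0$. By Egorov's theorem there is $z$, with $\varphi_0(1-z)$ as small as we wish, such that $\|zd_k\|\to0$ along a subsequence. Along it, $zX_k\to zX$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
\emph{Step 1.} Let $\Phi=\Phi_i$, $h=\Phi(1)\in C$ and $c=(1\vee h)^{-1/2}$. Both $|c-1|$ and $h^{1/2}|c-1|$ are at most $|h-1|$. In particular $c\to1$ strongly along the net. By Stinespring's theorem, $\Phi(x)=h^{1/2}Zh^{1/2}$ with $\|Z\|\le\|x\|$. Hence
\[
\|c\Phi(x)c-x\|_\varphi\le\|x\|\,\|h-1\|_\varphi+\|\Phi(x)-x\|_\varphi+\|(c-1)x\|_\varphi\longrightarrow0 .
\]
The maps $c\Phi(\cdot)c$ are contractions, so they converge to the identity in the point-strong topology.

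Now fix $i$, and let $\varphi'=\varphi_0\circ E'$. Apply Lemma \ref{RN} to the pairs $(c^{-1}\cdot\varphi,\varepsilon\varphi')$ and $(\varphi',\varepsilon\varphi)$. We obtain contractions $v,w\in C$, tending to $1$ as $\varepsilon\to0$, with
\[
(cv)\cdot\varphi'\le\varepsilon^{-1}\varphi,\qquad w\cdot\varphi\le\varepsilon^{-1}\varphi' .
\]
By Lemma \ref{transfer}, the contraction $x\mapsto v^*c\,\Phi(zw^*xwz)\,cv$ lies in $\cC(E')$ for suitable $z$ close to $1$. Let $\varepsilon\to0$ and $z\to1$, and then vary $i$. We see that the identity lies in the point-$\sigma$-weak closure of the contractions in $\cC(E')$. From now on we write $E,\varphi$ for $E',\varphi'$.

\emph{Step 2.} Convex sets in $L^2(M)$ and $M_*$ have the same weak and norm closures. So there is a net of contractions $\Phi\in\cC(E)$ with $\|\Phi(x)-x\|_\varphi\to0$ for all $x$ and $\|\rho-\varphi\|\to0$, where $\rho=\varphi\circ\Phi$. By Lemma \ref{reduced}, $\rho$ is reduced. Thus $\delta=((\rho-\varphi)|_C)_+\circ P$ satisfies $\rho\le\varphi+\delta$ and $\|\delta\|\to0$.

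Lemma \ref{RN} gives contractions $w\in C$, with $w\to1$, such that $w\cdot\rho\le\varphi$ and $w\cdot\varphi\le\varphi$. Choose $z$ by Lemma \ref{transfer}, take $0<\lambda<1$, and put
\[
\Phi'(x)=\lambda\Phi(zw^*xwz).
\]
Then $\Phi'\in\cC(E)$ and $\Phi'(1)\le\lambda$. Also $\varphi\circ\Phi'\le\lambda\varphi$, because $z$ is in the centralizer of $\varphi$. After enlarging the index set, we may assume that $z\to1$ and $\lambda\to1$. Applying the estimate
\[
\|\Phi(y)\|_\varphi^2\le\rho(y^*y)\le\|y\|_\varphi^2+\|\rho-\varphi\|\,\|y\|^2
\]
to $y=zw^*xwz-x$, we get $\|\Phi'(x)-x\|_\varphi\to0$.

\emph{Step 3.} The map $F=E-E\circ\Phi'$ is normal and $B$-bimodular. For $x\ge0$ and $b\in B$,
\[
\varphi_0(b^*F(x)b)=(\varphi-\varphi\circ\Phi')(b^*xb)\ge0 .
\]
So $F$ is positive. Being a bimodular map into $B$, it is completely positive. Let $k=1-\Phi'(1)\in C$ and $d=E(k)=F(1)\in Z(B)$, so that $d\ge1-\lambda$. Define
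\[
\Psi=\Phi'+kd^{-1}F .
\]
Since $kd^{-1}$ is positive and commutes with $B$, the map $\Psi$ is completely positive and $B$-bimodular. Moreover $\Psi(1)=1$, $E\circ\Psi=E$, and
\[
T_\Psi=T_{\Phi'}+kd^{-1}e_B(1-T_{\Phi'})\in\cK(E).
\]
For $x\ge0$ we have $0\le\Psi(x)-\Phi'(x)\le\|x\|k$, and $\varphi(k)\to0$. Hence $\Psi(x)\to x$ strongly.
\end{proof}

From here on we omit $E$ from the name of the property. In the tracial case we need the following variant.

\begin{corollary}\label{tracial}
Let $(M,\tau)$ be finite, and let $E$ be the $\tau$-preserving expectation onto $B$. Suppose that there is a net of normal, completely positive, $B$-bimodular maps $\Phi_i$ with $T_{\Phi_i}\in\cJ$ and
\[
\tau(\Phi_i(x)y)\to\tau(xy),\qquad x,y\in M.
\]
Then $M$ has Haagerup's approximation property relative to $B$. If each $T_{\Phi_i}$ has finite range projection, then the unital $\tau$-preserving maps $\Psi_j$ can be chosen with $T_{\Psi_j}\in\cF(E)$.
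\end{corollary}

\begin{proof}
For $w\in C$ we have $JwJe_B=w^*e_B$. So $\cF(E)$ and $\cK(E)$ are bimodules over $JCJ$ as well as over $M$.

Let $r\in B'\cap\langle M,e_B\rangle$ be a finite projection. Its center-valued dimension is finite almost everywhere. So there is a projection $q\in Z(B)$, as close to $1$ as we like, such that $V=rJqJL^2(M)$ is finitely generated on the right. Choose $\xi$ for $V$ as in Section \ref{discrete}. By \eqref{row}, the element $\sum_j\xi_j\xi_j^*\in L^1(M)$ commutes with $B$. A spectral projection of it gives $z_0\in C$, close to $1$, with $x_j=z_0\xi_j\in M$ for all $j$. If $X\in\langle M,e_B\rangle$ is supported on $V$ and corresponds to $(a_{ij})\in M_n(B)$, then $z_0Xz_0=\sum_{i,j}x_ia_{ij}e_Bx_j^*$. Consequently, for every projection $z\le qz_0$ in $C$,
\begin{equation}\label{cut}
(zJzJ)\,r\langle M,e_B\rangle r\,(zJzJ)\subseteq\cF(E).
\end{equation}

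Let $T=T_{\Phi_i}$, and let $r_k$ be the join of the spectral projections of $|T|$ and $|T^*|$ for $[1/k,\infty)$. The $r_k$ are finite, they commute with $B$, and $r_kTr_k\to T$ in norm. Intersecting countably many projections, we find $z\in C$, arbitrarily close to $1$, that satisfies \eqref{cut} for every $r_k$. The map $z\Phi_i(z\cdot z)z$ has extension operator $(zJzJ)T(zJzJ)\in\cK(E)$. If $T$ has finite range projection, we use instead the join of its left and right supports, and we land in $\cF(E)$. So we may assume that $\Phi_i\in\cC(E)$, and that $T_{\Phi_i}\in\cF(E)$ in the second case.

By hypothesis $\Phi_i(x)\to x$ weakly in $L^1(M)$. Passing to convex combinations, we may assume that $\|\Phi_i(x)-x\|_1\to0$. With $c_i=(1\vee\Phi_i(1))^{-1/2}$ we have $\|1-c_i\|_1\le\|\Phi_i(1)-1\|_1$. The contractions $c_i\Phi_i(\cdot)c_i\in\cC(E)$ therefore converge pointwise to the identity in $\|\cdot\|_1$, and hence in $\|\cdot\|_2$. Now apply Theorem \ref{normal} with $E'=E$.

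For the last assertion, note that the proof of that theorem only takes convex combinations, composes with maps $x\mapsto w^*xw$ for $w\in C$, and adds $kd^{-1}F$. By the first paragraph, these operations preserve $\cF(E)$.
\end{proof}

\section{Central States and Quasi-Regular Subalgebras}

Throughout this section $(M,\tau)$ is finite and $B\subseteq M$ is quasi-regular. Let $Q\supseteq M$ be a von Neumann algebra whose $B$-central normal states form a faithful family. Let $\cE:Q\to B'\cap Q$ be the map of Section \ref{KS} for the action of $\mathcal U(B)$ by conjugation.

\begin{theorem}\label{average}
If $\omega$ is an $M$-central state on $Q$ with $\omega|_M=\tau$, then so is $\omega\circ\cE$. In that case there is a net of $B$-central unit vectors $\zeta_i\in L^2(Q)$ such that
\[
\langle x\zeta_iy,\zeta_i\rangle\to\tau(xy),\qquad x,y\in M.
\]
\end{theorem}

Since $\omega$ need not be normal, it may differ from $\omega\circ\cE$. The second of the following two lemmas shows that the two states agree on enough elements.

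\begin{lemma}\label{dense}
Let $V$ be a discrete $B$-$A$ correspondence. Let $D\subseteq V$ be a dense sub-bimodule with a norm $|\cdot|$ such that $|b\eta a|\le\|b\|\,|\eta|\,\|a\|$ and the unit ball of $D$ is closed in $V$. Let $D_\theta$ be the set of rows in $V_\theta$ with entries in $D$.
\begin{enumerate}
\item For $\eta\in D^{1\times n}$, the closed convex hull of $\{u\eta\theta(u)^*:u\in\mathcal U(B)\}$ contains an element of $D_\theta$.
\item As $\theta$ ranges over the finite homomorphisms, the entries of the rows in $D_\theta$ span a dense subspace of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\eta\mapsto u\eta\theta(u)^*$ defines a unitary representation of $\mathcal U(B)$ on $V^{1\times n}\theta(1)$, whose space of fixed vectors is $V_\theta$. So the convex hull in (1) contains the orthogonal projection of $\eta$ onto $V_\theta$. Every entry of every element of that hull has $|\cdot|$-norm at most $\sum_j|\eta_j|$. This proves (1), and it shows that $D_\theta$ is dense in $V_\theta$.

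By Section \ref{discrete}, the entries of the rows in the spaces $V_\theta$ generate $V$ as a right module. If $\xi\in V_\theta$ and $u\in\mathcal U(A)$, then $\xi u\in V_{u^*\theta(\cdot)u}$. So these entries already span a dense subspace, and (2) follows.
\end{proof}

\begin{lemma}\label{unique}
Let $\omega,\omega'$ be $B$-central states on $Q$ that restrict to $\tau$ on $B$ and agree on $B'\cap Q$. Let $\theta:B\to M_n(B)$ be finite, and put $p=\theta(1)$. Then $\omega_n=\omega'_n$ on $\mathcal Y=\theta(B)'\cap pM_n(Q)p$.
\end{lemma}

\begin{proof}
The functional $\delta=\omega_n-\omega_n'$ is $M_n(B)$-central. By the Cauchy--Schwarz inequality, $k\mapsto\delta(Yk)$ is $\|\cdot\|_2$-continuous on $M_n(B)$ for each $Y$. Let $R=\theta(B)'\cap pM_n(B)p$. The set
\[
\{k\in R:\ \delta(Yk)=0\text{ for all }Y\in\mathcal Y\}
\]
is a $\|\cdot\|_2$-closed left ideal of $R$. So it equals $Rs$ for a projection $s\in R$, and we must show that $s=p$.

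Regard $W=L^2(B)^{1\times n}p$ as a $B$-$B$ correspondence, with the right action given by $\theta$. It is finite because $\theta$ is. Lemma \ref{dense} applies to $D=B^{1\times n}p$ with the operator norm. Consider $m_1,\dots,m_r\in D$ and a $*$-homomorphism $\pi:B\to M_r(B)$ with
\[
bm_j=\sum_l m_l\,\theta(\pi(b)_{lj}),\qquad b\in B .
\]
For $Y\in\mathcal Y$, this relation and its adjoint show that $\sum_jm_jYm_j^*$ commutes with $B$. With $h=\sum_jm_j^*m_j$ we obtain
\[
\delta(Yh)=(\omega-\omega')\Big(\sum_jm_jYm_j^*\Big)=0 .
\]
As $Y$ commutes with $\theta(B)$, we also have $\delta(Y\theta(u)h\theta(u)^*)=0$ for $u\in\mathcal U(B)$. Averaging in $\|\cdot\|_2$ gives $E_R(h)\in Rs$, where $E_R$ is the trace preserving expectation of $pM_n(B)p$ onto $R$. Thus $\tau_n(h(p-s))=0$, which means that $m_j(p-s)=0$ for all $j$. By Lemma \ref{dense}(2), such elements $m_j$ span a dense subspace of $W$. Hence $s=p$.
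\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
The state $\omega'=\omega\circ\cE$ is $B$-central, restricts to $\tau$ on $M$, and agrees with $\omega$ on $B'\cap Q$. Let $\theta:B\to M_n(B)$ be finite, with $p=\theta(1)$. Let $x\in M^{1\times n}$ satisfy $bx=x\theta(b)$ for $b\in B$. We claim that
\begin{equation}\label{rot}
\omega'(xt)=\omega'_n(tx)\qquad\text{for every column }t\in Q^{n\times1}.
\end{equation}

The two maps
\[
t\mapsto\cE(xt),\qquad t\mapsto\cE\Big(\sum_jt_jx_j\Big)
\]
are normal. They are invariant under $t\mapsto\theta(u)tu^*$ for $u\in\mathcal U(B)$. For the first, this holds because $x\theta(u)tu^*=u(xt)u^*$. For the second, it holds because $\theta(u)tu^*x=\theta(u)(tx)\theta(u)^*$, $xp=x$, and $\cE(bT)=\cE(Tb)$ for $b\in B$. In particular we may assume that $t=pt$.

Apply Section \ref{KS} to the unitaries $(\theta(u)+1-p)\oplus u$ acting on $M_{n+1}(Q)$, with $t$ placed in the off-diagonal corner. It shows that the $\sigma$-weakly closed convex hull of the columns $\theta(u)tu^*$ contains a column $t_0$ with $\theta(b)t_0=t_0b$ for all $b\in B$. Both sides of \eqref{rot} are unchanged if $t$ is replaced by $t_0$. Now $xt_0\in B'\cap Q$ and $t_0x\in\theta(B)'\cap pM_n(Q)p$. Using the $M$-centrality of $\omega$ and then Lemma \ref{unique}, we get
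\[
\omega'(xt_0)=\omega(xt_0)=\omega_n(t_0x)=\omega'_n(t_0x).
\]
This proves \eqref{rot}.

Taking $t$ with a single nonzero entry gives $\omega'(x_jT)=\omega'(Tx_j)$ for all $T\in Q$. By Lemma \ref{dense}, applied to $M\subseteq L^2(M)$ with the operator norm, the entries $x_j$ span a $\|\cdot\|_2$-dense subspace of $M$. For $y\in M$, both $|\omega'(yT)|$ and $|\omega'(Ty)|$ are at most $\|y\|_2\|T\|$. Hence $\omega'$ is $M$-central.

Finally, let normal states $\omega_i$ converge weak$^*$ to $\omega$. The states $\omega_i\circ\cE$ are normal and $B$-central, and they converge weak$^*$ to $\omega'$. By Day's trick, suitable convex combinations $\rho_i$ satisfy $\rho_i|_M\to\tau$ and $\|u\rho_iu^*-\rho_i\|\to0$ for all $u\in\mathcal U(M)$. The vectors $\zeta_i=\rho_i^{1/2}$ are $B$-central. By the Powers--St\o rmer inequality, $\|y\zeta_i-\zeta_iy\|\to0$ for $y\in M$. Therefore $\langle x\zeta_iy,\zeta_i\rangle\to\tau(xy)$.
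\end{proof}

\section{Relative Amenability and the Relative Haagerup Property}

We can now prove the main result.

\begin{theorem}\label{main}
Let $B\subseteq N\subseteq M$, where $B$ is finite and with expectation in $M$. Suppose that $N\subseteq M$ is amenable and that $N$ has Haagerup's approximation property relative to $B$. Then $M$ has Haagerup's approximation property relative to $B$ if and only if $B$ is quasi-regular in $M$.
\end{theorem}

Sufficiency is a special case of the following theorem.

\begin{theorem}\label{corr}
Let $B\subseteq M$ and $A\subseteq N$ be finite subalgebras with expectation, with $B$ quasi-regular in $M$. Let $\cH$ be a left amenable $M$-$N$ correspondence that is discrete as a $B$-$A$ correspondence. If $N$ has Haagerup's approximation property relative to $A$, then $M$ has it relative to $B$.
\end{theorem}

As in \cite{BF,OOT}, we induce the deformation of $N$ through $\cH$. We need two lemmas, in which $(M,\tau)$ is assumed to be finite.

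Put $Q=\mathcal B(\cH_N)$. Let $E_A:N\to A$ be an expectation, and let $\Omega\in L^2(N)$ be the vector of the state $\psi=\tau_A\circ E_A$, where $\tau_A$ is a faithful normal tracial state on $A$. Thus $a\Omega=\Omega a$ for $a\in A$. Let $D$ be the space of those $\xi\in\cH$ for which both
\[
L_\xi:\Omega y\mapsto\xi y\quad(y\in N),\qquad R_\xi:\hat x\mapsto x\xi\quad(x\in M)
\]
are bounded, on $L^2(N)$ and $L^2(M,\tau)$ respectively. It is dense in $\cH$ by \cite[Theorem 1]{OOT}, and $L_{b\xi a}=bL_\xi a$. With the norm $\max(\|L_\xi\|,\|R_\xi\|)$, it satisfies the hypotheses of Lemma \ref{dense}.

Let $\mathcal L$ be the commutant of the right action of $N$ on $\cH\oplus L^2(N)$, and let $f$ be the projection onto $L^2(N)$. Then $f\mathcal Lf=N$, $f^\perp\mathcal Lf^\perp=Q$ and $L_\xi\in f^\perp\mathcal Lf$. The spaces $L^2(N)$ and $L^2(Q)$ are the corresponding corners of $L^2(\mathcal L)$ \cite{H2}. For rows $\xi,\eta\in D^{1\times n}$ we may therefore define
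\[
[\xi,\eta]=\sum_jL_{\xi_j}\Omega L_{\eta_j}^*\in L^2(Q).
\]

\begin{lemma}\label{central}
The vectors $[\xi,\eta]$, where $\theta:B\to M_n(A)$ is finite and $\xi,\eta\in D_\theta$, are dense in the space of $B$-central vectors of $L^2(Q)$.
\end{lemma}

\begin{proof}
The projection $f$ has central support $1$. So the vectors $X\Omega Y^*$, with $X,Y\in f^\perp\mathcal Lf$, span a dense subspace of $L^2(Q)$. We have
\[
\|X\Omega Y^*\|\le\min\big(\|X\Omega\|\,\|Y\|,\ \|X\|\,\|Y\Omega\|\big),
\]
where $\|X\Omega\|$ and $\|Y\Omega\|$ may be computed in $\cH$. By Lemma \ref{dense}(2), the vectors $[\xi,\eta]$ with $\xi\in D_\theta$ and $\eta\in D^{1\times n}$ still span a dense subspace.

Since $\Omega$ is $A$-central, $[\xi a,\eta]=[\xi,\eta a^*]$ for $a\in M_n(A)$. Hence
\[
u[\xi,\eta]u^*=[\xi\theta(u),u\eta]=[\xi,u\eta\theta(u)^*],\qquad u\in\mathcal U(B).
\]
The map $[\xi,\cdot\,]$ is continuous for the Hilbert space norm. So, by Lemma \ref{dense}(1), the projection of $[\xi,\eta]$ onto the $B$-central vectors equals $[\xi,\eta_0]$ for some $\eta_0\in D_\theta$. Taking direct sums of the $\theta$'s, we see that such vectors form a linear subspace. The lemma follows.
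\end{proof}

For $\xi\in D_\theta$, define a normal completely positive map
\[
\Gamma_\xi:M\to M_n(N),\qquad \Gamma_\xi(x)=(L_{\xi_i}^*xL_{\xi_j})_{i,j}.
\]
By \eqref{row}, $\Gamma_\xi(bx)=\theta(b)\Gamma_\xi(x)$ and $\Gamma_\xi(xb)=\Gamma_\xi(x)\theta(b)$. Let $\Omega_n=1\otimes\Omega\in M_n(L^2(N))$. For $x,y\in M$, a direct computation gives
\begin{equation}\label{coef}
\big\langle x[\xi,\eta]y,[\xi,\eta]\big\rangle=\big\langle\Gamma_\xi(x)\Omega_n\Gamma_\eta(y),\Omega_n\big\rangle .
\end{equation}

\begin{lemma}\label{induce}
Let $\theta$ be finite, let $\xi,\eta\in D_\theta$, and let $\Psi\in\cC(E_A)$. There is a normal, completely positive, $B$-bimodular map $\Phi:M\to M$ with $T_\Phi\in\cJ$ and
\[
\tau(\Phi(x)y)=\big\langle(\mathrm{id}\otimes\Psi)(\Gamma_\xi(x))\,\Omega_n\Gamma_\eta(y),\Omega_n\big\rangle,\qquad x,y\in M.
\]
If $T_\Psi\in\cF(E_A)$, then $T_\Phi$ has finite range projection.
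\end{lemma}

\begin{proof}
We have $\psi_n(\Gamma_\xi(x^*x))=\sum_j\|x\xi_j\|^2\le\kappa\|x\|_2^2$ for a constant $\kappa$, and likewise for $\eta$. By the Schwarz inequality, $G_\xi\hat x=\Gamma_\xi(x)\Omega_n$ defines a bounded operator on $L^2(M)$. It satisfies $G_\xi(\hat xb)=(G_\xi\hat x)\theta(b)$.

For positive $a\in M_n(N)$ and positive $y\in M$,
\[
0\le\langle a\Omega_n\Gamma_\eta(y),\Omega_n\rangle\le\kappa\|a\|\tau(y).
\]
So the formula $\tau(\Lambda(a)y)=\langle a\Omega_n\Gamma_\eta(y),\Omega_n\rangle$ defines a normal positive map $\Lambda:M_n(N)\to M$. To see that $\Lambda$ is completely positive, take $a_l\in M_n(N)$ and $y_l\in M$, and write $\Gamma_\eta(y_ly_k^*)=\sum_rc_{lr}c_{kr}^*$. Then
\[
\sum_{k,l}\tau\big(y_k^*\Lambda(a_k^*a_l)y_l\big)=\sum_r\Big\|\sum_la_l\Omega_nc_{lr}\Big\|^2\ge0 .
\]
As $\Omega_n$ commutes with $\theta(B)$, we have $\Lambda(a\theta(b))=\Lambda(a)b$ and $\Lambda(\theta(b)a)=b\Lambda(a)$. Moreover,
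\[
|\tau(\Lambda(a)y)|\le\|a\Omega_n\|\,\|G_\eta\hat y\| .
\]
Thus $U(a\Omega_n)=\widehat{\Lambda(a)}$ defines a bounded operator, and $U(\zeta\theta(b))=(U\zeta)b$.

Put $\Phi=\Lambda\circ(\mathrm{id}\otimes\Psi)\circ\Gamma_\xi$. This map is normal, completely positive and $B$-bimodular, and it satisfies the stated formula. Its extension operator is $T_\Phi=U(1\otimes T_\Psi)G_\xi$.

Let $S=\sum_{k=1}^ra_ke_Ac_k\in\cF(E_A)$. The operator $1\otimes S$ commutes with the right action of $M_n(A)$. So $U(1\otimes S)G_\xi$ commutes with the right action of $B$, and its range is contained in
\[
\sum_{k=1}^rU\big(a_k\,M_n(L^2(A))\,\theta(1)\big).
\]
Since $\theta$ is finite, the closure of this space is a finitely generated right $B$-module. Hence $U(1\otimes S)G_\xi$ has finite range projection in $\langle M,e_B\rangle$. Letting $S\to T_\Psi$ in norm gives $T_\Phi\in\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
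\emph{Suppose first that $M$ is finite.} For $\xi\in\cH_\theta$, the normal functional $T\mapsto\sum_j\langle T\xi_j,\xi_j\rangle$ on $Q$ is $B$-central, by \eqref{row}. These functionals form a faithful family, because $\cH$ is discrete. Composing a norm one projection $Q\to M$ with $\tau$ gives an $M$-central state that extends $\tau$. So Theorem \ref{average} applies.

By that theorem and Lemma \ref{central}, the form $(x,y)\mapsto\tau(xy)$ is a pointwise limit of forms \eqref{coef} with $\theta$ finite and $\xi,\eta\in D_\theta$. Fix such $\xi,\eta$, and let $\Psi$ run through a net witnessing the property for $A\subseteq N$. Then Lemma \ref{induce} shows that \eqref{coef} is a pointwise limit of forms $\tau(\Phi(x)y)$, with $\Phi$ normal, completely positive, $B$-bimodular and $T_\Phi\in\cJ$. Corollary \ref{tracial} finishes this case.

\emph{Now let $M$ be arbitrary.} Let $\varphi=\varphi_0\circ E$, with $\varphi_0$ tracial. Put $G=\mathbb Z[1/2]$, regarded as a discrete group, and $\widetilde M=M\rtimes_{\sigma^\varphi}G$. Let $E_M:\widetilde M\to M$ be the canonical expectation, and let $\widetilde\varphi=\varphi\circ E_M$. Haagerup's reduction theorem \cite[Theorem 2.1 and its proof]{HJX} gives an increasing sequence of finite subalgebras $R_k\subseteq\widetilde M$ with $\sigma$-weakly dense union, and $\widetilde\varphi$-preserving expectations $E_k:\widetilde M\to R_k$. Each $R_k$ is the centralizer of $\widetilde\varphi(e^{-a_k}\,\cdot)$ for some self-adjoint $a_k\in L(G)$.

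As $\sigma^\varphi$ fixes $B$ pointwise, $B$ commutes with $L(G)$, and so $B\subseteq R_k$. As a $B$-$B$ correspondence, $L^2(R_k)$ is contained in $L^2(\widetilde M)$, which is a multiple of $L^2(M)$. Hence $B$ is quasi-regular in $R_k$.

The regular representation $\widetilde M\subseteq\mathcal B(\ell^2G)\overline\otimes M$ makes $\ell^2G\otimes\cH$ an $R_k$-$N$ correspondence. Each $b\in B$ acts as $1\otimes b$, so it is discrete as a $B$-$A$ correspondence. It is left amenable, since there are norm one projections
\[
\mathcal B(\ell^2G)\overline\otimes\,\mathcal B(\cH_N)\longrightarrow\mathcal B(\ell^2G)\overline\otimes M\longrightarrow\widetilde M\longrightarrow R_k .
\]
The first is defined on matrix entries. The second exists because $\widetilde M$ is the fixed point algebra of an action of the amenable group $G$.

By the finite case, $R_k$ has the property relative to $B$. By Theorem \ref{normal}, this is witnessed by unital maps $\Phi\in\cC(E')$ that preserve $E'=E\circ E_M|_{R_k}$. The maps $E_M\circ\Phi\circ E_k|_M$ are normal, unital, completely positive, $B$-bimodular and $\varphi$-preserving. They belong to $\cC(E)$. Indeed, $E_M$ and $E_k$ are contractive for $\|\cdot\|_{\widetilde\varphi}$, and for $a,c\in R_k$ and $x\in M$ we have
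\[
E_M\big(aE'(cE_k(x))\big)=E_M(a)\,E(E_M(c)x).
\]
Since $\|E_k(x)-x\|_{\widetilde\varphi}\to0$, these maps approximate the identity of $M$ in the point-strong topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $B$ is quasi-regular in $M$, apply Theorem \ref{corr} with $A=B$ and $\cH=L^2(M)$.

The converse is due to Popa \cite{P2} for finite $M$, and we check it in general. Let $\Phi\in\cC(E)$ and $T=T_\Phi$, and let $q$ be the spectral projection of $|T^*|$ for $[\varepsilon,\infty)$. It commutes with both actions of $B$. Choose $S\in\cF(E)$ with $\|T-S\|<\varepsilon$. The operator $qT$ has a right inverse on $qL^2(M)$ of norm at most $1/\varepsilon$. So $qS$ maps onto $qL^2(M)$, which is therefore finitely generated on the right.

Now let $\Phi$ tend to the identity and let $\varepsilon\to0$. We see that the subcorrespondences $V$ that are finitely generated on the right span a dense subspace of $L^2(M)$. Applying $J$, the same is true of the subcorrespondences $V'$ that are finitely generated on the left. The closure of the projection of such a $V$ into such a $V'$ is finite. These finite subcorrespondences span a dense subspace of each $V'$, and hence of $L^2(M)$.
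\end{proof}

Every subalgebra of an injective algebra gives an amenable inclusion. So the case $N=B$ yields the following.

\begin{corollary}
Let $B\subseteq M$ be a finite subalgebra with expectation. Suppose that $B\subseteq M$ is amenable, as is the case when $M$ is injective. Then $M$ has Haagerup's approximation property relative to $B$ if and only if $B$ is quasi-regular in $M$.
\end{corollary}

For finite $M$ the approximations can be taken of finite rank over $B$. This is a bimodular form of the equivalence between injectivity and semidiscreteness. For irreducible subfactors, a condition of type (2) below serves as the definition of amenability in \cite[Section 8]{PSV}.

\begin{corollary}
Let $(M,\tau)$ be finite, and let $E$ be the $\tau$-preserving expectation onto $B\subseteq M$. The following are equivalent.
\begin{enumerate}
\item $B\subseteq M$ is amenable and quasi-regular.
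\item The identity is a pointwise $\|\cdot\|_2$-limit of unital, $\tau$-preserving, $B$-bimodular, completely positive maps of the form $x\mapsto\sum_{k=1}^ra_kE(c_kx)$, with $a_k,c_k\in M$.
\end{enumerate}
If these conditions hold, then $B\subseteq N$ is amenable for every intermediate von Neumann algebra $N$.
\end{corollary}

\begin{proof}
Assume (1). Run the finite case of the proof of Theorem \ref{corr} with $N=A=B$, $\cH=L^2(M)$ and $\Psi=\mathrm{id}_B$. The last assertions of Lemma \ref{induce} and Corollary \ref{tracial} give (2).

Assume (2). The proof of Theorem \ref{main} shows that $B$ is quasi-regular. Let $\mathfrak A$ be the C$^*$-algebra generated by the two actions of $M$ on $L^2(\langle M,e_B\rangle,\Tr)$. For a map $\Phi$ as in (2),
\[
\tau(\Phi(x)y)=\sum_k\langle xe_By,\,c_k^*e_Ba_k^*\rangle_{\Tr}.
\]
The left side defines a unital positive functional on $M\odot M^{\rm op}$. By the right side, it induces a bounded functional on $\mathfrak A$, which is then a state. In the limit, $x\otimes y^{\rm op}\mapsto\tau(xy)$ defines a state of $\mathfrak A$. Hence $L^2(M)\prec L^2(\langle M,e_B\rangle)$, and (1) holds.

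Finally, for $x\in N$ we have $E_N(\Phi(x))=\sum_kE_N(a_k)E(E_N(c_k)x)$. So (2) passes to $B\subseteq N$.
\end{proof}

\begin{remark}
Without quasi-regularity, amenability does not pass to intermediate subalgebras \cite{MP}.
\end{remark}

\begin{remark}
Theorem \ref{corr} also covers relative amenability in the sense of Ozawa and Popa \cite{OP}. Let $B$ be quasi-regular in a finite algebra $R$, and let $M,N\subseteq R$ both contain $B$. If $M$ is amenable relative to $N$ inside $R$, then $L^2(R)$ is a left amenable $M$-$N$ correspondence. So Haagerup's approximation property relative to $B$ passes from $N$ to $M$.
\end{remark}

\end{document}
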